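\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defin}{Definition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{oss}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}

\title[Segregated Steady States for Arbitrary Diffusion]
{Segregated Steady States of a Two-Species Aggregation Model for Arbitrary Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two species that repel each other through a common pressure and attract each other with different strengths may sort into a core and a surrounding shell. Burger, Di Francesco, Fagioli and Stevens proved existence and uniqueness of such a steady state with prescribed masses in one dimension and for small diffusion. We treat all diffusion coefficients and all dimensions. For ordered attraction kernels, existence is governed by a critical mass ratio. Under either of two further conditions on the kernels the state is unique, and under the first one it is a global energy minimizer. We also disprove the conjecture that the outer radius determines the diffusion coefficient, and show that uniqueness can fail for kernels that are not ordered.
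\end{abstract}

\maketitle

\section{Introduction}

A population whose members attract each other at a distance and resist compression is often modelled by
\[
\partial_t\rho=\mathrm{div}\big[\rho\nabla(\ep\rho-W*\rho)\big],\qquad x\in\R^d,
\]
with $\ep>0$ and a radially decreasing kernel $W\ge0$. The steady states of this equation are well understood. For $d=1$, Burger, Di Francesco and Franek \cite{BDF} showed that a steady state of given mass exists exactly when $\ep<\|W\|_{L^1}$, and that it is unique up to translations. They identify $\ep$ with a principal eigenvalue, which increases with the radius of the support. Kaib \cite{Kaib} extended this approach to higher dimensions. For general degenerate diffusion, radial symmetry was proved in \cite{CHVY}, and Delgadino, Yan and Yao \cite{DYY} obtained uniqueness for diffusion exponents at least two from a hidden convexity of the energy.

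Our subject is the two-species model for cell sorting studied by Burger, Di Francesco, Fagioli and Stevens \cite{BDFS},
\begin{equation}\label{eq:system}
\partial_t\rho_i=\mathrm{div}\big[\rho_i\nabla(\ep w-V_i)\big],\qquad i=1,2,
\end{equation}
where
\[
w=\rho_1+\rho_2,\qquad V_1=S_1*\rho_1+K*\rho_2,\qquad V_2=S_2*\rho_2+K*\rho_1 .
\]
It conserves the masses $m_i=\int\rho_i$ and formally dissipates the energy
\[
\mF[\rho_1,\rho_2]=\frac\ep2\int w^2-\frac12\int\rho_1S_1*\rho_1-\frac12\int\rho_2S_2*\rho_2-\int\rho_1K*\rho_2 .
\]
In a sorted configuration the first species fills a ball of radius $L$, and the second fills the shell between the radii $L$ and $R$.

The main theorem of \cite{BDFS} (Theorem 5.1 there) gives a unique steady state of this form with prescribed masses, for $d=1$ and $\ep$ below an unspecified constant. The same paper constructs such states for prescribed radii, with no control on $\ep$ or on the mass ratio. In \cite[Remark 4.1]{BDFS} the authors conjecture that $R$ and the masses determine $L$, and that $\ep$ is an increasing function of $R$. They propose this as a route to existence and uniqueness beyond small diffusion.

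The lack of such a correspondence for systems is also noted in \cite{FJ}, where the small diffusion method is applied to a predator--prey model. Explicit steady states for special kernels are found in \cite{CHS}. Minimizers of core--shell type appear in \cite{CDNP}, where a density constraint replaces the diffusion. Recently, engulfment was obtained in a sharp interface limit for superquadratic diffusion \cite{JM}. We know of no earlier uniqueness result for \eqref{eq:system} with prescribed masses and general kernels away from small $\ep$.

Unless stated otherwise, $d\ge1$ is arbitrary and the kernels satisfy:
\begin{itemize}
\item[(A1)] $S_1,S_2,K\in C^2(\R^d)\cap L^1(\R^d)$ are radial and strictly decreasing in $|x|$;
\item[(A2)] $G_1:=S_1-K$ and $G_2:=K-S_2$ are nonincreasing in $|x|$.
\end{itemize}
In particular $S_1\ge K\ge S_2>0$. The ordering (A2) follows from the hypotheses of \cite[Section 4]{BDFS} when these are imposed for all radii. For uniqueness we require one of the following conditions:
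\begin{itemize}
\item[(B)] $S_1+S_2-2K$ is nonincreasing in $|x|$;
\item[(C)] $S_2$, $G_1$ and $G_2$ are convex functions of $|x|^2$.
\end{itemize}
In the model case $S_i=\sigma_iK$, (A2) means $\sigma_1\ge1\ge\sigma_2$, and (B) means $\sigma_1+\sigma_2\ge2$. Condition (C) holds in the whole range $\sigma_1\ge1\ge\sigma_2>0$ if $K$ is, for instance, a Gaussian.

Our main result is Theorem \ref{teo:main}. Under (B) or (C), a segregated steady state with masses $m_1,m_2$ exists if and only if $m_2/m_1<\Theta^*(\ep)$, and it is then unique. The critical ratio $\Theta^*(\ep)$ is infinite for $\ep<\|S_2\|_{L^1}$, positive and finite for $\|S_2\|_{L^1}<\ep<\|S_1\|_{L^1}$, and zero for $\ep\ge\|S_1\|_{L^1}$. In the middle range, therefore, the core can hold only a limited amount of the second species. Under (B) the state minimizes $\mF$ among all configurations with these masses, radial or not.

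Both conjectures of \cite[Remark 4.1]{BDFS} turn out to be false (Proposition \ref{prop:radius}). The correct law is that $\ep$ increases with the core radius $L$ and with the \emph{thickness} $R-L$ of the shell. The small diffusion theorem of \cite{BDFS} needs no ordering of the kernels, but for general $\ep$ uniqueness can fail without it (Proposition \ref{prop:nonunique}). Whether (A1) and (A2) alone imply uniqueness remains open.

In Section \ref{sec:lift} we rewrite the stationary problem in dimension $d+2$. Section \ref{sec:energy} shows minimality under (B). The monotonicity law and the range of existence are obtained in Section \ref{sec:existence}. Section \ref{sec:main} contains a comparison argument for case (C) and the proof of the main theorem. The counterexamples are in Section \ref{sec:examples}.

\section{Segregated states and their lifting to dimension $d+2$}\label{sec:lift}

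We identify a radial function with its profile. Balls centred at the origin are denoted by $B_r$ in $\R^d$ and by $\B_r$ in $\R^n$, where $n=d+2$. The uniform probability measure on $\partial\B_r$ is $\nu_r$.

\begin{defin}\label{def:state}
A \emph{segregated state} with radii $0<L<R<\infty$ is a stationary weak solution of \eqref{eq:system} of the form $\rho_1=w\one_{B_L}$, $\rho_2=w\one_{B_R\setminus B_L}$, where $w\geq 0$ is Lipschitz, radial and nonincreasing, and $\{w>0\}=B_R$.
\end{defin}

For $d=1$ this is \cite[Definition 4.1]{BDFS}. A radial, compactly supported, divergence free flux vanishes. Hence stationarity is equivalent to
\begin{equation}\label{eq:stationary}
\ep w'=V_1'\ \text{ on }(0,L),\qquad \ep w'=V_2'\ \text{ on }(L,R).
\end{equation}

We use a classical correspondence between radial functions in dimensions $d$ and $d+2$, see \cite{Matheron}. Projections between dimensions are applied to interaction energies in \cite{Shu}. Let $\mathcal D$ be the cone of nonnegative, radial, nonincreasing functions in $L^1(\R^d)$. Each $f\in\mathcal D$ can be written as $f=\int_0^\infty\one_{B_s}\,(-df)(s)$. Its \emph{lift} is the measure
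\[
\wt f=\int_0^\infty|B_s|\,\nu_s\,(-df)(s)\qquad\text{on }\R^n,
\]
which has total mass $\int f$. We extend the lift linearly to $\mathcal D-\mathcal D$. Since $|\partial\B_s|=2\pi s|B_s|$, for locally Lipschitz $f$ we have
\begin{equation}\label{eq:lift}
\wt f(x)=-\frac{f'(|x|)}{2\pi|x|},\qquad \wt f(\B_r)=\int_{B_r}\big(f-f(r)\big)\,dx .
\end{equation}
Thus $\wt G$ is continuous and nonnegative for $G\in\mathcal D\cap C^2$. If $G$ is strictly decreasing, then $G'$ vanishes identically on no interval, and so
\begin{equation}\label{eq:positive}
\wt G*\nu_s(x)>0\qquad\text{for all }s>0,\ x\ne0 .
\end{equation}

\begin{lem}\label{lem:lift}
If $f,g\in\mathcal D$, then $f*g\in\mathcal D$ and $\wt{f*g}=\wt f*\wt g$.
\end{lem}

\begin{proof}
For smooth $f$, \eqref{eq:lift} and polar coordinates give $\int_{\R^2}\wt f(x,y)\,dy=f(x)$. By approximation, the projection $\R^n\to\R^d$ maps $|B_s|\nu_s$ to $\one_{B_s}$. Therefore the lift is a bijection from $\mathcal D$ onto the finite nonnegative radial measures with no atom at the origin, and its inverse is the projection. The measure $\wt f*\wt g$ belongs to this class and projects to $f*g$.
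\end{proof}

Fix $L>0$. Put $i(x)=1$ for $|x|<L$ and $i(x)=2$ otherwise, and let $S_{ii}=S_i$, $S_{12}=S_{21}=K$. On $\R^n$ define
\[
\zeta_L(x)=\min\{1,(L/|x|)^d\},\qquad b(x)=\wt G_{i(x)}*\nu_L(x)\ge0 .
\]
For radial $P\in L^2(\R^n)$ with compact support, set
\begin{equation}\label{eq:T}
\mathcal SP(x)=\int\wt S_{i(x)i(y)}(x-y)P(y)\,dy,\qquad
T_LP=\mathcal SP+b\int_{|y|>L}\zeta_LP\,dy,
\end{equation}
and
\begin{equation}\label{eq:masses}
m_1(P)=\int\zeta_LP,\qquad m_2(P)=\int(1-\zeta_L)P .
\end{equation}
Functions defined on a ball are always extended by zero.

\begin{prop}\label{prop:eigen}
The map $w\mapsto P=\wt w$ is a bijection between the segregated states with radii $L,R$ and the nonzero, nonnegative, radial solutions $P\in L^2(\B_R)$ of
\begin{equation}\label{eq:eigen}
\ep P=T_LP\quad\text{in }\B_R .
\end{equation}
The masses are given by \eqref{eq:masses}, and $w$ is strictly decreasing on $[0,R]$.
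\end{prop}

\begin{proof}
The densities $\rho_1,\rho_2$ have opposite jumps at $L$. Hence
\[
\wt\rho_1=P\one_{\B_L}+\kappa\nu_L,\qquad \wt\rho_2=P-\wt\rho_1,\qquad
\kappa=w(L)|B_L|=\int_{|y|>L}\zeta_LP .
\]
This gives the masses. By Lemma \ref{lem:lift},
\begin{equation}\label{eq:T2}
\wt V_1=\wt K*P+\wt G_1*\wt\rho_1,\qquad \wt V_2=\wt S_2*P+\wt G_2*\wt\rho_1 ,
\end{equation}
so that $\wt V_{i(x)}(x)=T_LP(x)$. Thus \eqref{eq:stationary} is equivalent to \eqref{eq:eigen}. A nonzero solution $P\ge0$ of \eqref{eq:eigen} is bounded, and it is positive a.e.\ by \eqref{eq:positive}. Therefore $w(r)=\int_r^R2\pi sP(s)\,ds$ is Lipschitz and strictly decreasing on $[0,R]$.
\end{proof}

\section{Segregated states as energy minimizers}\label{sec:energy}

Let $\mathcal M$ be the set of pairs of nonnegative functions in $L^1(\R^d)\cap L^2(\R^d)$ with masses $m_1,m_2$.

\begin{teo}\label{teo:min}
Assume (B). Every segregated state with masses $m_1,m_2$ minimizes $\mF$ on $\mathcal M$, and for each $\ep$ there is at most one such state. If $K-S_2$ is strictly decreasing, the translates of this state are the only minimizers.
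\end{teo}

We need the convexity discovered by Delgadino, Yan and Yao \cite{DYY}, for which the lifting gives a short proof. Let $\chi_a$ be the uniform probability density on the centred ball of volume $1/a$. If $|B_r|=1/a$ and $V\in\mathcal D\cap C^1$, then \eqref{eq:lift} gives
\begin{equation}\label{eq:average}
\frac d{da}\int V\chi_a=\int_{B_r}\big(V-V(r)\big)=\wt V(\B_r).
\end{equation}

\begin{lem}[\cite{DYY}]\label{lem:concave}
For $G\in\mathcal D\cap C^2$, the function $\Phi_G(a,a')=\int\chi_a\,G*\chi_{a'}$ is concave on $(0,\infty)^2$. It is strictly concave if $G$ is strictly decreasing.
\end{lem}

\begin{proof}
Let $|B_r|=1/a$ and $|B_s|=1/a'$. By \eqref{eq:average} and Lemma \ref{lem:lift},
\[
\partial_a\Phi_G=(\wt G*\nu_s)(\B_r)=(\wt G*\one_{\B_r})(s).
\]
Write $d\mu=\wt G(r\omega-s\omega')\,d\nu_1(\omega)\,d\nu_1(\omega')$. The $r$-derivative of $\partial_a\Phi_G$ is $|\partial\B_r|\int d\mu$. By the divergence theorem, its $s$-derivative is $-|\partial\B_r|\int\omega\cdot\omega'\,d\mu$. Since $dr/da=-|B_1|r^{d+1}/d$ and $\Phi_G$ is symmetric, the Hessian in the direction $(\alpha,\alpha')$ equals
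\[
-\frac{|B_1|\,|\partial\B_1|}{d}\int\big|r^{d+1}\alpha\,\omega-s^{d+1}\alpha'\omega'\big|^2\,d\mu\le0 .
\]
Strictness follows from \eqref{eq:positive}, because $\omega,\omega'$ are linearly independent a.e.
\end{proof}

We also use the height function of \cite{DYY}, with mass counted from the top. For $f\in\mathcal D\cap L^2$ of mass $m$ and $0<z<m$, define $H_f(z)$ by $\int(f-H_f(z))_+=z$. Set $H_f=0$ on $[m,\infty)$. Then $H_f$ is convex, and $a_f:=-H_f'$ equals $|\{f>H_f(z)\}|^{-1}$ a.e.\ on $(0,m)$. The layer cake formula yields
\begin{equation}\label{eq:layers}
f=\int_0^m\chi_{a_f(z)}\,dz,\qquad
\frac12\int f^2=\int_0^\infty\!\!\int(f-t)_+\,dx\,dt=\int_0^mz\,a_f(z)\,dz .
\end{equation}

Finally, we recall the Riesz inequality \cite[Theorems 3.7 and 3.9]{LL}. For $G\in\mathcal D$ and nonzero, nonnegative $f,g\in L^1\cap L^2$, the integral $\int f\,G*g$ does not decrease when $f,g$ are replaced by their symmetric decreasing rearrangements. If $G$ is strictly decreasing, equality holds only when $(f,g)$ is a translate of the rearranged pair.

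\begin{proof}[Proof of Theorem \ref{teo:min}]
Let $(\rho_1,\rho_2)$ be a segregated state, $(\eta_1,\eta_2)\in\mathcal M$, and $m=m_1+m_2$. Following \cite{CDNP} and \cite[Section 3]{BDFS}, we write $\mF[\eta_1,\eta_2]=\mathcal E[\eta_1,\eta_1+\eta_2]$ with
\[
\mathcal E[\eta,v]=\frac\ep2\int v^2-\frac12\int v\,S_2*v-\int\eta\,G_2*v-\frac12\int\eta\,(G_1-G_2)*\eta .
\]
By (B), all three kernels lie in $\mathcal D$. Let $\eta$ and $v$ be the rearrangements of $\eta_1$ and $\eta_1+\eta_2$. Then $\eta\le v$ and $\mF[\eta_1,\eta_2]\ge\mathcal E[\eta,v]$.

The potentials
\[
V_2=S_2*w+G_2*\rho_1,\qquad U:=V_1-V_2=G_2*w+(G_1-G_2)*\rho_1
\]
belong to $\mathcal D$. Let $r(z)$ be the radius of $\{w>H_w(z)\}$, so that $z=\wt w(\B_{r(z)})$. By \eqref{eq:stationary}, $\ep\wt w=\wt V_2+\wt U\one_{\B_L}$ in $\B_R$. Therefore
\begin{equation}\label{eq:phi}
\ep z-\wt V_2(\B_{r(z)})=\wt U(\B_{\min\{r(z),L\}})=:\varphi(z).
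\end{equation}
Put $z_L=m_1-w(L)|B_L|$, so that $r(z_L)=L$. The function $\varphi$ is continuous and nondecreasing, vanishes at $0$, and is constant for $z\ge z_L$. Moreover $H_{\rho_1}=H_w$ on $(0,z_L]$, and for $0<z<m_1$ the ball $\{\rho_1>H_{\rho_1}(z)\}$ has radius $\min\{r(z),L\}$.

By \eqref{eq:layers}, each interaction term has the form
\[
\int f\,G*g=\iint\Phi_G\big(a_f(z),a_g(z')\big)\,dz\,dz' .
\]
We bound each $\Phi_G$ from above by its tangent plane at the point given by the steady state. Using \eqref{eq:average}, \eqref{eq:layers} and \eqref{eq:phi}, we obtain
\begin{align*}
\mathcal E[\eta,v]-\mathcal E[\rho_1,w]
&\ge\int_0^m\big(\ep z-\wt V_2(\B_{r(z)})\big)(a_v-a_w)\,dz\\
&\qquad-\int_0^{m_1}\wt U(\B_{\min\{r(z),L\}})(a_\eta-a_{\rho_1})\,dz\\
&=\int_0^m\varphi\,(a_v-a_\eta-a_w+a_{\rho_1})\,dz .
\end{align*}
All integrals converge absolutely by \eqref{eq:layers}, since $\varphi(z)$ and $\wt V_2(\B_{r(z)})$ lie in $[0,\ep z]$. Tonelli's theorem gives $\int\varphi\,a_f\,dz=\int_0^{z_L}H_f\,d\varphi$. Since $\eta\le v$ implies $H_\eta\le H_v$, we conclude that
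\begin{equation}\label{eq:gap}
\mF[\eta_1,\eta_2]-\mF[\rho_1,\rho_2]\ge\int_0^{z_L}(H_v-H_\eta)\,d\varphi\ge0 .
\end{equation}

Suppose now that $(\eta_1,\eta_2)$ is also a minimizer. The strict concavity of $\Phi_{S_2}$ forces $a_v=a_w$ a.e., that is, $v=w$. In particular, two segregated states with the same masses have the same total density. They then have the same core radius as well.

If $G_2$ is strictly decreasing, equality in the Riesz inequality shows that $(\eta_1,\eta_1+\eta_2)$ is a translate of $(\eta,w)$. Also $\varphi$ is strictly increasing on $[0,z_L]$ by \eqref{eq:positive}, so \eqref{eq:gap} gives $H_\eta(z_L)=H_w(z_L)=w(L)$. This means $\int(\eta-w(L))_+=\int(w-w(L))_+$. As $\eta\le w$, we get $\eta=w$ in $B_L$, and the mass constraint gives $\eta=\rho_1$.
\end{proof}

\section{The range of existence via the principal eigenvalue}\label{sec:existence}

Only (A1) and (A2) are assumed in this section. As in \cite{BDF,BDFS}, we first prescribe the radii and regard $\ep$ as an eigenvalue. We use the following form of the Krein--Rutman theorem, see \cite[Chapter V, \S6]{Schaefer}.

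\begin{teo}[Jentzsch]\label{teo:J}
Let $T$ be a Hilbert--Schmidt operator on an $L^2$ space with an a.e.\ positive kernel. Its spectral radius $\lambda$ is positive and is an algebraically simple eigenvalue of $T$ and of $T^*$, with a.e.\ positive eigenfunctions.
\end{teo}

Testing with the eigenfunction of $T^*$ shows that, for $0\le Q\not\equiv0$,
\begin{equation}\label{eq:super}
TQ\le\ep Q\quad\Longrightarrow\quad\lambda\le\ep,\ \text{ with equality if and only if }TQ=\ep Q .
\end{equation}

Let $0<L\le R$. On the radial functions in $L^2(\B_R)$, the operator $T_L$ has a bounded kernel, which is positive by \eqref{eq:positive}. Let $\lambda(L,R)$ be its spectral radius, and let $\Theta(L,R)=m_2(P)/m_1(P)$ for the positive eigenfunction $P$. By Proposition \ref{prop:eigen}, a segregated state with radii $L<R$ exists exactly when $\ep=\lambda(L,R)$. It is unique up to a positive factor and has mass ratio $\Theta(L,R)$. For $d=1$ this recovers \cite[Proposition 4.1]{BDFS}.

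Extended by zero, the operators depend continuously on $(L,R)$ in the Hilbert--Schmidt norm. Since the eigenvalue is simple, $\lambda$ and $\Theta$ are continuous. Also, by \eqref{eq:masses},
\begin{equation}\label{eq:thin}
\Theta(L,R)\le(R/L)^d-1 .
\end{equation}
We define the critical mass ratio by
\[
\Theta^*(\ep)=\sup\{\Theta(L,R):\ L<R,\ \lambda(L,R)=\ep\},\qquad\sup\emptyset=0 .
\]

\begin{teo}\label{teo:existence}
\begin{itemize}
\item[(i)] $\lambda(L,L+D)$ is strictly increasing in $L>0$ and in $D\ge0$.
\item[(ii)] For $\ep\ge\|S_1\|_{L^1}$ there is no segregated state.
\item[(iii)] For $\ep<\|S_1\|_{L^1}$, the segregated states of unit total mass form one continuous curve, parametrized by the core radius $L$ in an open interval $(L_*,L^*)$. Along it $m_2/m_1\to0$ as $L\to L^*$. In particular, every mass ratio in $(0,\Theta^*(\ep))$ is attained.
\item[(iv)] Let $\ep<\|S_1\|_{L^1}$. If $\ep\le\|S_2\|_{L^1}$, then $\Theta^*(\ep)=\infty$. Otherwise
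\[
0<\Theta^*(\ep)\le\frac{\|K\|_{L^1}}{\ep-\|S_2\|_{L^1}} .
\]
\end{itemize}
\end{teo}

The key step is to slide a state towards the origin while keeping the thickness of its shell.

\begin{lem}\label{lem:shift}
Let $0<L\le R_0$ and $\delta>0$, and put $\ep=\lambda(L+\delta,R_0+\delta)$. There is a positive radial $Q\in L^2(\B_{R_0})$ with $T_LQ<\ep Q$ a.e.\ in $\B_{R_0}$ and
\begin{equation}\label{eq:shiftmass}
L\,\frac{m_2(Q)}{m_1(Q)}\ge(L+\delta)\,\Theta(L+\delta,R_0+\delta).
\end{equation}
Here the masses of $Q$ are computed with core radius $L$.
\end{lem}

\begin{proof}
In terms of $f(r)=r^{(d+1)/2}P(r)$, formula \eqref{eq:T} reads
\begin{equation}\label{eq:sym}
r^{\frac{d+1}2}T_LP(r)=\int_0^\infty k_{S_{i(r)i(s)}}(r,s)f(s)\,ds
+k_{G_{i(r)}}(r,L)\int_L^\infty\Big(\frac Ls\Big)^{\frac{d-1}2}f(s)\,ds,
\end{equation}
where $k_G(r,s)=|\partial\B_1|\,(rs)^{(d+1)/2}\,\wt G*\nu_s(r)$. The cosine $t$ of the polar angle on $\partial\B_1$ has density proportional to $(1-t^2)^{(d-1)/2}$. Substituting $\tau=2rs(1-t)$, we find
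\[
k_G(r,s)=c_d\int_0^{4rs}\wt G\Big(\sqrt{(r-s)^2+\tau}\Big)\Big[\tau\Big(1-\frac\tau{4rs}\Big)\Big]^{\frac{d-1}2}d\tau ,\qquad c_d>0.
\]
Hence $k_G(r,s)\le k_G(r+\delta,s+\delta)$ for $G\in\mathcal D\cap C^2$, with strict inequality if $G$ is strictly decreasing. Furthermore $L/s\le(L+\delta)/(s+\delta)$ for $s\ge L$.

Let $f$ correspond to the positive eigenfunction for the radii $L+\delta$, $R_0+\delta$. Define $Q$ by $r^{(d+1)/2}Q(r)=f(r+\delta)$ for $0<r<R_0$. Comparing the terms of \eqref{eq:sym} one by one gives $T_LQ<\ep Q$.

For the masses we rewrite \eqref{eq:masses}, for general $P$ and $L$, as
\begin{align*}
\frac{m_1(P)}{L^{(d+1)/2}}&=|\partial\B_1|\int_0^\infty\min\Big\{\Big(\frac sL\Big)^{\frac{d+1}2},\Big(\frac Ls\Big)^{\frac{d-1}2}\Big\}f(s)\,ds,\\
\frac{m_2(P)}{L^{(d-1)/2}}&=|\partial\B_1|\int_L^\infty(s-L)\sum_{j=0}^{d-1}\Big(\frac sL\Big)^{j-\frac{d-1}2}f(s)\,ds .
\end{align*}
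Passing from $(s+\delta,L+\delta)$ to $(s,L)$ keeps the difference and moves the quotient away from $1$. So the first weight does not increase. The second does not decrease, because the exponents in the sum are symmetric about zero. Discarding $f$ on $(0,\delta)$ only lowers the first integral. Dividing the two resulting inequalities gives \eqref{eq:shiftmass}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:existence}]
(i) Monotonicity in $L$ follows from Lemma \ref{lem:shift} and \eqref{eq:super}. For monotonicity in $D$, restrict the eigenfunction of the larger ball to the smaller one and use \eqref{eq:super} again.

(ii) Integrating \eqref{eq:stationary} gives
\[
\ep w=V_2-V_2(R)\ \text{ on }[L,R],\qquad \ep w=V_1-(V_1-V_2)(L)-V_2(R)\ \text{ on }[0,L].
\]
Since $0<V_2\le V_1\le S_1*w$, we deduce
\begin{equation}\label{eq:bounds}
\ep w(0)<S_1*w(0),\qquad \ep m_2\le\|S_2\|_{L^1}m_2+\|K\|_{L^1}m_1 .
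\end{equation}
As $w\le w(0)$, the first inequality implies $\ep<\|S_1\|_{L^1}$.

(iii) For $R=L$ the operator is convolution with $\wt S_1$ on $\B_L$, which is self-adjoint. Thus $\lambda(L,L)$ lies between the Rayleigh quotient of $\one_{\B_L}$ and $\wt S_1(\B_{2L})$. Consequently it increases from $0$ to $\|S_1\|_{L^1}$, and there is a unique $L^*$ with $\lambda(L^*,L^*)=\ep$. Let
\[
I=\Big\{L\in(0,L^*):\ \sup_{D>0}\lambda(L,L+D)>\ep\Big\}.
\]
We have $\lambda(L^*,L^*+D)>\ep$ for every $D>0$. By (i) and continuity, $I=(L_*,L^*)$ for some $L_*\in[0,L^*)$. The equation $\lambda(L,L+D)=\ep$ has a solution $D>0$ exactly when $L\in I$. This solution $D(L)$ is unique, continuous and decreasing, and it tends to $0$ as $L\to L^*$. Now (iii) follows from \eqref{eq:thin}.

(iv) The bounds for $\ep>\|S_2\|_{L^1}$ follow from (iii) and \eqref{eq:bounds}. Let $\ep\le\|S_2\|_{L^1}$, and suppose that $\Theta^*(\ep)<\infty$. Along the curve, \eqref{eq:bounds} gives
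\[
c:=\frac1{1+\Theta^*(\ep)}\le m_1\le w(0)|B_L|\le\frac{S_1(0)|B_L|}{\ep},
\]
so $L_*>0$. Then $D(L)\to\infty$ as $L\to L_*$, since a finite limit would imply $L_*\in I$.

Let $P_*$ be a weak-$*$ limit in $C_0(\R^n)^*$ of the lifted densities along a sequence $L\to L_*$. It is nonzero because $\int\zeta_{L^*}\,dP_*\ge c$. The inequality $\ep P\ge\wt S_2*P$ in $\B_R$ passes to the limit and gives $\ep P_*\ge\wt S_2*P_*$ on $\R^n$. Comparing total masses, we get $\ep=\|S_2\|_{L^1}$ and $\ep P_*=\wt S_2*P_*$. The Fourier transform of $\wt S_2$ has modulus less than $\|S_2\|_{L^1}$ away from the origin. Hence $P_*=0$, a contradiction.
\end{proof}

\section{Existence and uniqueness for arbitrary diffusion}\label{sec:main}

We can now state the main result.

\begin{teo}\label{teo:main}
Let $d\ge1$, and assume (A1), (A2) and at least one of (B), (C). Let $\ep,m_1,m_2>0$. A segregated state with masses $m_1,m_2$ exists if and only if
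\[
m_2/m_1<\Theta^*(\ep),
\]
and it is then unique. In particular:
\begin{itemize}
\item[(i)] for $\ep<\|S_2\|_{L^1}$, and also for $\ep=\|S_2\|_{L^1}$ if $S_1\ne S_2$, there is exactly one segregated state for every pair of masses;
\item[(ii)] for $\|S_2\|_{L^1}<\ep<\|S_1\|_{L^1}$ the critical ratio is positive and finite;
\item[(iii)] for $\ep\ge\|S_1\|_{L^1}$ there is no segregated state.
\end{itemize}
Under (B), the state is a global minimizer of $\mF$ on $\mathcal M$.
\end{teo}

Under (C) alone the state need not be a minimizer (see Remark \ref{rem:notmin}), so the method of Section \ref{sec:energy} does not apply. We use instead a comparison principle for the mass ratio.

\begin{lem}\label{lem:compare}
Assume (C). Let $0<L<R_0<R$ and $\ep=\lambda(L,R)$. If $Q\in L^2(\B_{R_0})$ is radial, nonnegative and nonzero, and $T_LQ\le\ep Q$ in $\B_{R_0}$, then
\[
m_2(Q)/m_1(Q)\le\Theta(L,R).
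\]
\end{lem}

\begin{proof}
The formal adjoint of $T_L$ is $T_L^*u=\mathcal Su+\beta\,\zeta_L\one_{\{|x|>L\}}$, where $\beta=\int bu$. We construct a radial $u\ge0$, vanishing outside $\B_{R_0}$, and constants $c_1\in\R$, $c_2>0$, such that the function
\[
F:=T_L^*u+c_1\zeta_L-c_2(1-\zeta_L)
\]
satisfies
\begin{equation}\label{eq:barrier}
F=\ep u\ \text{ in }\B_{R_0},\qquad F\le0\ \text{ outside }\B_{R_0}.
\end{equation}

\emph{Step 1: the radial derivative of $u$.} Write $\hat x=x/|x|$. For radial $X\in L^2(\B_{R_0})$ and $x\neq 0$, define
\begin{align*}
T^\circ X(x)={}&\int\wt S_{i(x)i(y)}(x-y)\,\hat x\cdot\hat y\,X(y)\,dy\\
&+\int\wt G_{i(x)}(x-y)\,\hat x\cdot\hat y\,d\nu_L(y)\int_{|y|>L}\Big(\frac L{|y|}\Big)^{d+1}X(y)\,dy .
\end{align*}
If $G(x)=g(|x|^2)$, then $\wt G(x)=-g'(|x|^2)/\pi$. So (C) says that $\wt S_2,\wt G_1,\wt G_2$ are radially nonincreasing, and the same follows for $\wt K$ and $\wt S_1$. Pairing $y$ with $-y$ shows that $T^\circ X\ge0$ for $X\ge0$. Comparison with \eqref{eq:T} then gives
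\[
0\le T^\circ X\le T_LX\qquad\text{for }X\ge0 .
\]
Since $\lambda(L,R_0)<\ep$, the Neumann series yields a solution $X\ge0$ of
\begin{equation}\label{eq:X}
\ep X=T^\circ X+d\,|x|^{-d-1}\one_{\{|x|>L\}}\quad\text{in }\B_{R_0}.
\end{equation}
The equation shows that $X$ is bounded. Set $u(x)=\int_{|x|}^\infty X(s)\,ds\ge0$.

\emph{Step 2: proof of \eqref{eq:barrier}.} Let
\[
j=u(L)|\partial\B_L|=\int_{|y|>L}(L/|y|)^{d+1}X\,dy .
\]
In the sense of distributions,
\[
-\nabla(u\one_{\B_L})=\hat y\,(X\one_{\B_L}+j\nu_L),\qquad
-\nabla(u\one_{\B_L^c})=\hat y\,(X\one_{\B_L^c}-j\nu_L).
\]
The lifted kernels are continuous. Hence $\mathcal Su$ is $C^1$ on each side of $\partial\B_L$, and $-(\mathcal Su)'=T^\circ X$ there. Its jump is
\[
\mathcal Su(L^-)-\mathcal Su(L^+)=\big[\wt G_1*(u\one_{\B_L})+\wt G_2*(u\one_{\B_L^c})\big](L)=\beta .
\]
Therefore $T_L^*u$ is continuous, and so is $F$. Choose
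\[
c_2=\mathcal Su(R_0)+R_0^{-d}>0,\qquad c_1=L^{-d}-\beta-c_2 .
\]
Then $F=\mathcal Su+c_1$ in $\B_L$ and $F=\mathcal Su+|x|^{-d}-c_2$ outside $\B_L$. Thus $F(R_0)=0$ and
\[
-F'=T^\circ X+d\,|x|^{-d-1}\one_{\{|x|>L\}}\ge0\qquad\text{for }0<|x|\neq L.
\]
In $\B_{R_0}$ the right-hand side equals $\ep X=-\ep u'$ by \eqref{eq:X}. This proves \eqref{eq:barrier}.

\emph{Step 3: comparison.} For radial $Z\in L^2$ with compact support,
\[
\int u\,(\ep Z-T_LZ)=c_1m_1(Z)-c_2m_2(Z)+\int(\ep u-F)Z .
\]
For $Z=Q$ the left-hand side is nonnegative and the last integral vanishes. For the positive eigenfunction $Z=P$ on $\B_R$, the left-hand side vanishes and the last integral is nonnegative. Hence
\[
\frac{m_2(Q)}{m_1(Q)}\le\frac{c_1}{c_2}\le\frac{m_2(P)}{m_1(P)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
By Theorem \ref{teo:existence}(ii) we may assume $\ep<\|S_1\|_{L^1}$. Let $\theta(L)$ be the mass ratio along the curve of Theorem \ref{teo:existence}(iii). We claim that $\theta$ is injective. Under (B) this is contained in Theorem \ref{teo:min}.

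Assume (C), and let $L_*<L<L+\delta<L^*$. Put $R=L+D(L)$ and $R_0=L+D(L+\delta)$. Then $L<R_0<R$ by Theorem \ref{teo:existence}(i). Applying Lemma \ref{lem:compare} to the function $Q$ of Lemma \ref{lem:shift}, we obtain
\[
(L+\delta)\,\theta(L+\delta)\le L\,\frac{m_2(Q)}{m_1(Q)}\le L\,\theta(L).
\]
Hence $\theta(L+\delta)<\theta(L)$, which proves the claim.

The function $\theta$ is continuous, positive and injective, and it tends to $0$ at $L^*$. It is therefore a decreasing bijection from $(L_*,L^*)$ onto $(0,\Theta^*(\ep))$. Since \eqref{eq:stationary} is invariant under multiplication of $w$ by positive constants, this proves the first assertion. The others follow from Theorems \ref{teo:existence} and \ref{teo:min}.
\end{proof}

\begin{oss}\label{rem:notmin}
Let $d=1$, let $K$ be a Gaussian, and take $S_1=K$, $S_2=K/2$. Then (C) holds and (B) fails. Consider a segregated state whose radii satisfy $2K(L)<K(R-L)$. The potential $U=V_1-V_2=\frac12K*\rho_2$ obeys
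\[
U(0)\le\tfrac12m_2K(L)<\tfrac14m_2K(R-L)\le U(L).
\]
Exchanging a little of the first species near $0$ with the second species near $L$ leaves $w$ unchanged and lowers $\mF$ to first order. So this state is the only segregated state with its masses, but it is not a minimizer.
\end{oss}

\section{Counterexamples}\label{sec:examples}

We first disprove the two conjectures of \cite[Remark 4.1]{BDFS}. The example lies in the model case of that paper and satisfies the hypotheses of its Section 4.

\begin{prop}\label{prop:radius}
In every dimension there are a smooth kernel $K$, with $K'(r)<0$ for $r>0$, and numbers $\sigma_1>1>\sigma_2>0$ with the following property. The kernels $K$ and $S_i=\sigma_iK$ satisfy (A1), (A2) and (B), and they admit two segregated states with the same masses and the same outer radius, but with different core radii and different diffusion coefficients.
\end{prop}

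\begin{proof}
Let $K_0\in\mathcal D\cap C_c^\infty$ be constant on $B_1$ and strictly decreasing for $1\le|x|\le2$. Let $\Gamma(x)=e^{-|x|^2}$. For $0<\delta\le\frac12$ put
\[
K=K_0+\delta\Gamma,\qquad\sigma_1=1/\delta,\qquad\sigma_2=\delta,\qquad R=9/10 .
\]
Then (A1), (A2) and (B) hold. Below, $c,C>0$ are constants independent of $\delta$.

Let $L\in\{1/20,2/5\}$, and let $P$ be the positive eigenfunction with $\int P=1$. The core has diameter less than $1$, and $\wt K_0=0$ on $\B_1$. Hence, between points of the closed core, $\wt S_1=\wt\Gamma$ and $\wt G_1=(1-\delta)\wt\Gamma$. It follows that the kernel of $T_L$ is bounded uniformly in $\delta$, and that $\lambda(L,L)$ does not depend on $\delta$. Thus $c\le\lambda(L,R)\le C$.

Let $L=1/20$. Since $L+R<1$, the kernel $\wt K_0$ does not couple the core to the shell. So \eqref{eq:T2} gives $P\le C\delta$ in the shell, and $m_2\le C\delta$. Hence $\Theta(1/20,R)\to0$ as $\delta\to0$.

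Let $L=2/5$. In the core, \eqref{eq:T2} gives $\lambda P\ge\wt G_1*\wt\rho_1\ge c\,m_1$. In the shell it then gives
\[
\lambda P\ge\wt G_2*\wt\rho_1\ge c\,m_1\,\wt K_0*\one_{\B_L}.
\]
The last convolution is positive for $3/5<|x|<R$. Therefore $\Theta(2/5,R)\ge c$.

Fix $\delta$ so small that $\Theta(1/20,R)<\Theta(2/5,R)$. By \eqref{eq:thin} and continuity, there is $L'\in(2/5,R)$ with $\Theta(L',R)=\Theta(1/20,R)$. The two corresponding states of unit total mass have the same masses. By Theorem \ref{teo:main}, their diffusion coefficients differ.
\end{proof}

The second example shows that the smallness of $\ep$ cannot simply be removed from \cite[Theorem 5.1]{BDFS}. Here (A2) is not assumed.

\begin{prop}\label{prop:nonunique}
Let $d=1$. There are smooth kernels satisfying (A1), with $S_1=K$ and with second derivatives equal to $-1$ at the origin, which admit two distinct segregated states with the same $\ep$, $m_1$ and $m_2$.
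\end{prop}

\begin{proof}
Put $m_1=39/64$, $m_2=11/192$ and $\ep=m_1+m_2=2/3$. The first profile is
\[
w(x)=\tfrac12(1-x^2)_+,\qquad L=\tfrac34,\qquad R=1,
\]
which has these masses. The second is
\[
\bar w(x)=\Big[h+\tfrac12\big(\tfrac14-x^2\big)-g\big(|x|-\tfrac12\big)_+\Big]_+,\qquad \bar L=\tfrac12,\qquad h=\tfrac{101}{192},
\]
with $g>0$ to be chosen. Its core has mass $h+1/12=m_1$. By concavity, its shell has mass at least $h(\bar R-\frac12)$, where $\bar R$ is the outer radius. For $g=0$ we have $\bar R>1$, so the shell mass exceeds $m_2$. It tends to $0$ as $g\to\infty$. Choose $g$ so that it equals $m_2$. Then $\bar R-\frac12\le m_2/h<\frac18$.

Let $K$ be a smooth kernel as in (A1) which equals $3-x^2/2$ on $[-2,2]$. Let $G\in\mathcal D\cap C_c^\infty$ satisfy
\[
G'=0\ \text{ on }[0,\tfrac14]\cup[\tfrac32,\infty),\qquad G'=-2\ep g/m_2\ \text{ on }[1,\tfrac54].
\]
Set $S_1=K$ and $S_2=K+G$, so that $V_1=K*w$ and $V_2=K*w+G*\rho_2$. For both profiles $V_1'(x)=-\ep x$ on the support.

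For $w$, distances between points of the shell lie in $[0,\frac14]\cup[\frac32,2]$. Hence $G'*\rho_2=0$ in the shell. For $\bar w$ they lie in $[0,\frac18]\cup[1,\frac54]$. Hence $G'*\bar\rho_2=-\ep g$ on $(\bar L,\bar R)$. In both cases \eqref{eq:stationary} holds.
\end{proof}

\end{document}
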